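\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}

\title[A short proof of the Chv\'atal-type codegree condition]
{A short proof of the Chv\'atal-type codegree condition for Hamiltonian cycles in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang recently showed that an asymptotic Chv\'atal-type condition on the link graphs of a $k$-uniform hypergraph forces a tight Hamiltonian cycle, deducing this from the Hamilton-framework theorem of Lang and Sanhueza-Matamala. We give a short direct proof for every $k\ge3$. It uses neither that theorem nor a regularity lemma: its only outside ingredients are basic linear programming and the inequalities of Jensen and Hoeffding.
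\end{abstract}

\maketitle

\section{Introduction}

The classical sufficient conditions for a graph to have a Hamiltonian cycle concern its degrees. Dirac \cite{Dirac} asked that all $n$ vertices have degree at least $n/2$, and P\'osa \cite{Posa} showed that some smaller degrees can be tolerated. Both results are contained in the following theorem.

\begin{theorem}[Chv\'atal \cite{Chvatal}]\label{thm:classic}
A graph with degrees $d_1\le\dots\le d_n$, where $n\ge3$, has a Hamiltonian cycle provided that $d_i\ge i+1$ or $d_{n-i}\ge n-i$ whenever $1\le i<n/2$.
\end{theorem}

Katona and Kierstead \cite{KK} raised the corresponding question for $k$-uniform hypergraphs, or \emph{$k$-graphs}. A \emph{(tight) cycle} in a $k$-graph $G$ is a cyclic sequence of distinct vertices in which any $k$ consecutive ones form an edge. It is \emph{Hamiltonian} if it uses every vertex. The \emph{codegree} $d(S)$ of a $(k-1)$-set $S$ counts the edges containing $S$. R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS3,RRS} obtained the asymptotic analogue of Dirac's theorem: codegrees of at least $(1/2+o(1))n$ force a Hamiltonian cycle. Sch\"ulke \cite{Schuelke} found an analogue of P\'osa's theorem for $k=3$ and conjectured its extension to all $k$. Zhang \cite{Zhang} settled this conjecture by proving an analogue of Theorem~\ref{thm:classic}, and our purpose is to give a simpler proof of Zhang's result.

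Its statement needs some notation. Let $G$ be a $k$-graph on $[n]$ and put $m=n-k+2$. For a $(k-2)$-set $A$, the \emph{link graph} $L(A)$ has the $m$ vertices of $[n]\setminus A$, and its edges are the pairs $xy$ with $A\cup\{x,y\}\in E(G)$. We write $c_1(A)\le\dots\le c_m(A)$ for its degrees, and set
\[
\mu(A)=\min\{\min A,\ m/2\}.
\]

\begin{theorem}[Main; Zhang \cite{Zhang}]\label{thm:main}
Let $k\ge3$ and $0<\alpha<1/4$, and let $n$ be sufficiently large in terms of $k$ and $\alpha$. A $k$-graph $G$ on $[n]$ has a Hamiltonian cycle provided that each $A\in\binom{[n]}{k-2}$ and each integer $1\le i<\mu(A)$ satisfy one or both of
\begin{align}
c_i(A)&\ge i+\alpha n,\tag{$C_1$}\label{c1}\\
c_{m+1-i-\lceil\alpha n\rceil}(A)&\ge m-i.\tag{$C_2$}\label{c2}
\end{align}
\end{theorem}

In words, \eqref{c1} asks that fewer than $i$ vertices of $L(A)$ have degree below $i+\alpha n$, and \eqref{c2} asks that at least $i+\alpha n$ of them have degree at least $m-i$. As observed in \cite{Zhang}, Sch\"ulke's conjecture follows at once, and with it the theorem of R\"odl, Ruci\'nski and Szemer\'edi.

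\begin{corollary}[P\'osa-type \cite{Zhang}]
For $k$, $\alpha$ and $n$ as above, a $k$-graph on $[n]$ has a Hamiltonian cycle if $d(S)\ge\min\{\min S,m/2\}+\alpha n$ for all $(k-1)$-sets $S$.
\end{corollary}

\begin{proof}
If $1\le i<\mu(A)$, then only the vertices $1,\dots,i-1$ can have degree below $i+\alpha n$ in $L(A)$. This gives \eqref{c1}.
\end{proof}

The only previous proof of Theorem~\ref{thm:main} known to us is the one in \cite{Zhang}. It checks the hypotheses of the Hamilton-framework theorem of Lang and Sanhueza-Matamala \cite{LSM}, a general embedding theorem with a long proof, which then supplies the cycle. Sch\"ulke's proof of the P\'osa-type case for $k=3$ combines absorption with a reservoir and weak hypergraph regularity. We construct the cycle directly, in about the space that \cite{Zhang} devotes to checking the hypotheses.

\subsection*{Proof strategy}
We use the absorbing method of \cite{RRS3,RRS}. Three observations keep it short.

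First, \eqref{c1} and \eqref{c2} imply one and the same expansion property of link graphs, and they are never used again. Expansion lets us connect any two ordered $(k-1)$-tuples by changing one coordinate at a time. It also lets us cover almost all vertices by complete $k$-partite $k$-graphs.

Second, connections already provide absorbers. We connect a vertex $v$ back to itself by a cycle $v\,e_1e_2\cdots e_p$, where each $e_i$ is a block of $k$ vertices, and then double every vertex other than $v$. The two paths
\begin{equation}\label{eq:absorber}
e_1e_1'\,e_2e_2'\cdots e_pe_p'
\qquad\text{and}\qquad
e_1e_2\cdots e_p\;v\;e_1'e_2'\cdots e_p'
\end{equation}
begin and finish in the same way, and their vertex sets differ only in $v$.

Third, a complete $k$-partite $k$-graph with equal parts still has an almost spanning path after losing a few vertices. Connecting paths may therefore cut through the cover, and no reservoir is needed.

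Several ideas come from earlier work. K\"uhn, Osthus and Treglown \cite{KOT} derived robust expansion from Chv\'atal-type conditions in digraphs. Climbing towards large labels and lifting walks from link graphs both appear in \cite{Schuelke,Zhang}, and the lifting already in \cite{RRRSS}. Lemma~\ref{lem:space} adapts the fractional-cover argument of \cite{Zhang}. Duplicating vertices by the theorem of Erd\H os \cite{Erdos} is standard; see for instance \cite{APS}. Closed walks of order $1$ modulo $k$ form the aperiodicity condition of \cite{LSM}, and absorbers that run through the same blocks in two orders are familiar from random hypergraphs \cite{NS}. Complete multipartite graphs replace regular pairs in \cite{LSS}. Finally, improving a tiling in rounds is a known device, used by Koml\'os \cite{Komlos} for graphs and, without regularity, by Lang \cite{Lang} for hypergraphs.

\subsection*{Organisation}
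Section~\ref{sec:prelim} collects notation and standard tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:final} compares the argument with the original one.

\section{Preliminaries}\label{sec:prelim}

We write the concatenation of vertex sequences by juxtaposition. A \emph{window} of a sequence consists of $k$ consecutive terms. A \emph{walk} in a $k$-graph is a sequence whose windows are all edges, and a \emph{path} is a walk without repeated vertices. An \emph{end} is any sequence of $k-1$ distinct vertices. The \emph{first} and \emph{last ends} of a walk are its first and last $k-1$ terms. If the last end of one walk is the first end of another, then gluing them along this end gives a walk. Walks in link graphs are ordinary graph walks, and their length is their number of edges.

A \emph{$t$-tile} is a complete $k$-partite $k$-graph with parts of size $t$, and a \emph{$t$-tiling} is a family of vertex-disjoint $t$-tiles. The next lemma is the counting form of a theorem of Erd\H os. We include the usual proof.

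\begin{lemma}[Boxes \cite{Erdos}]\label{lem:box}
Let $V_1,\dots,V_s$ be finite non-empty sets, and let $\cS\subseteq V_1\times\dots\times V_s$ have density at least $\rho$. Choose $x_{i,j}\in V_i$ uniformly and independently for $i\in[s]$ and $j\in[t]$, and put $X_i=\{x_{i,1},\dots,x_{i,t}\}$. Then
\[
\Pr(X_1\times\dots\times X_s\subseteq\cS)\ge\rho^{t^s}.
\]
\end{lemma}

\begin{proof}
Let $E_i$ be the event that $X_1\times\dots\times X_i\times\{x_{i+1,1}\}\times\dots\times\{x_{s,1}\}\subseteq\cS$, so that $\Pr(E_0)\ge\rho$. Condition on all variables whose first index is not $i$. If $E_{i-1}$ has conditional probability $q$, then $E_i$ has conditional probability $q^t$. By Jensen's inequality, $\Pr(E_i)=\mathbb E(q^t)\ge\Pr(E_{i-1})^t$.
\end{proof}

In particular, if $\rho>0$ and $T$ is large in terms of $k,t,\rho$, then
\begin{equation}\label{eq:erdos}
\text{a $k$-partite $k$-graph with parts of size $T$ and at least $\rho T^k$ edges contains a $t$-tile.}
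\end{equation}
Indeed, the chance that two of the $x_{i,j}$ coincide is at most $kt^2/T<\rho^{t^k}$.

Let $R$ be a $k$-graph. A \emph{fractional matching} gives non-negative weights to the edges of $R$, with total at most $1$ at each vertex. A \emph{fractional cover} gives non-negative weights to the vertices, with total at least $1$ on each edge. The \emph{size} of either is the sum of its weights. By linear programming duality \cite{Schrijver}, the largest size of a fractional matching is the smallest size of a fractional cover. Moreover, the maximum is attained at an extreme point, where at most $|V(R)|$ edges have non-zero weight, since there are only $|V(R)|$ constraints besides non-negativity.

Lastly, Hoeffding's inequality \cite{Hoeffding} gives $\Pr(Z\le \rho q/2)\le\exp(-\rho^2q/2)$ when $Z$ is binomial with $q$ trials and success probability $\rho$.

\section{Proof of the main theorem}\label{sec:proof}

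From now on, $G$ satisfies the hypotheses of Theorem~\ref{thm:main}, and
\[
V=[n],\qquad \beta=\alpha/4,\qquad r=\lceil1/\beta\rceil.
\]
\emph{Constants}, including those implicit in $O(\cdot)$ and $\Omega(\cdot)$, depend only on $k$ and $\alpha$. We always take $n$ large in terms of $k$, $\alpha$ and any parameters declared to be fixed.

Lemma~\ref{lem:expansion} extracts all that we need from the hypotheses. Lemmas~\ref{lem:link}--\ref{lem:absorb} provide connections and absorbers, and Lemmas~\ref{lem:space} and~\ref{lem:tiling} provide the cover.

\begin{lemma}[Expansion]\label{lem:expansion}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $(k-1)$-set has codegree at least $\alpha n$.
\item Let $A\in\binom V{k-2}$, $0<h\le\mu(A)$ and $0<\eps\le\beta$. If $X\subseteq V\setminus A$ and $Y\subseteq V$ satisfy
\[
|X|\ge h+\eps n\qquad\text{and}\qquad|V\setminus Y|\le h+2\beta n,
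\]
then at least $\eps^2n^2$ pairs $(x,y)\in X\times Y$ are adjacent in $L(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write the set as $A\cup\{x\}$ with $x<\min A$. Then $\mu(A)>1$, so the hypothesis applies with $i=1$. Either all degrees in $L(A)$ exceed $\alpha n$, or at least $1+\alpha n$ vertices of $L(A)$ are adjacent to all others. In both cases $x$ has at least $\alpha n$ neighbours.

(ii) Let $i=\lceil h\rceil-1$. Then $0\le i<\mu(A)$, $|X|\ge i+\eps n$ and $|V\setminus Y|\le i+\alpha n-\eps n$. If \eqref{c1} holds at $i$, then at most $i$ vertices of $L(A)$ have degree below $i+\alpha n$. By (i), the same is true if $i=0$. In these cases at least $\eps n$ vertices of $X$ have at least $\eps n$ neighbours in $Y$ each. Otherwise \eqref{c2} holds at $i$, so at least $\eps n$ vertices of $Y$ have degree at least $m-i$. Each of them has at least $|X|-i\ge\eps n$ neighbours in $X$.
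\end{proof}

Call $x,y\in V\setminus A$ \emph{$A$-linked} if $L(A)$ contains at least $(\beta^2n)^{2r-1}$ walks of length $2r$ from $x$ to $y$. This relation is symmetric.

\begin{lemma}[Linking]\label{lem:link}
Let $A\in\binom V{k-2}$. Every $x\in V\setminus A$ is $A$-linked to at least $\mu(A)+2\beta n$ vertices. If $\min A\ge m/2$, then any two vertices of $V\setminus A$ are $A$-linked.
\end{lemma}

\begin{proof}
Working in $L(A)$, let $X_1$ be the neighbourhood of $x$, and let $X_{j+1}$ be the set of vertices with at least $\beta^2n$ neighbours in $X_j$. Each vertex of $X_j$ is reached from $x$ by at least $(\beta^2n)^{j-1}$ walks of length $j$. We show by induction that
\[
|X_j|\ge h_j+2\beta n,\qquad\text{where }h_j=\min\{j\beta n,\mu(A)\}.
\]
For $j=1$ this follows from Lemma~\ref{lem:expansion}(i). If it holds for $j$, then $|X_j|\ge h_{j+1}+\beta n$. Fewer than $\beta^2n^2$ pairs in $X_j\times(V\setminus X_{j+1})$ are adjacent, so Lemma~\ref{lem:expansion}(ii) with $\eps=\beta$ forces $|X_{j+1}|>h_{j+1}+2\beta n$.

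Since $h_j=\mu(A)$ for $j\ge r$, the set $X_{2r}$ proves the first assertion. If $\mu(A)=m/2$, then the sets $X_r$ grown from any two vertices share at least $4\beta n$ elements. Walks that meet at these elements prove the second.
\end{proof}

\begin{lemma}[Connectivity]\label{lem:connect}
There is a constant $\ell\equiv2\pmod k$ such that, for any two ends $\ba$ and $\bb$, there are $\Omega(n^\ell)$ sequences $W\in V^\ell$ for which $\ba W\bb$ is a walk.
\end{lemma}

\begin{proof}
We first find many walks in which vertices repeat according to a fixed pattern.

\begin{claim}\label{claim:pattern}
There are constants $s$ and $\ell\equiv2\pmod k$, and a map $\pi\colon[\ell]\to[s]$, such that for any ends $\ba,\bb$ the set
$\cS=\{u\in V^s:\ba\,u_{\pi(1)}\cdots u_{\pi(\ell)}\,\bb\text{ is a walk}\}$
has at least $(\beta^2n)^s$ elements.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:pattern}]
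A \emph{move} replaces one entry $x$ of an end by a vertex $y$ that is $A$-linked to $x$, where $A$ is the set of the other entries. The reverse of a move is a move. Write $\bc(z)$ for the end with $z$ in the place of $x$. Each walk $x=z_0,z_1,\dots,z_{2r}=y$ in $L(A)$ lifts to the sequence
\begin{equation}\label{eq:lift}
\bc(z_0)\,z_1\,\bc(z_2)\,z_3\cdots z_{2r-1}\,\bc(z_{2r}).
\end{equation}
Every window of this sequence consists of $A$ and some pair $z_j,z_{j+1}$. It is therefore a walk in $G$, which leads from $\bc(x)$ to $\bc(y)$ by appending $kr$ terms.

A \emph{sweep} consists of $k-1$ moves, made in the coordinates $1,\dots,k-1$ in turn. We connect $\ba$ to $\bb$ in three steps.

\emph{Step 1.} Extend $\ba$ to a walk by adding $k+2$ vertices on the right, and call its last end $\ba'$. Extend $\bb$ on the left to a walk $\bb'\bb$, where $\bb'$ is an end. By Lemma~\ref{lem:expansion}(i), there are at least $\alpha n$ choices for each added vertex.

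\emph{Step 2.} Apply $r$ sweeps to $\ba'$ and $r$ sweeps to $\bb'$, obtaining $\ba''$ and $\bb''$. In each move, choose a vertex $y>\mu(A)+\beta n$ that has not been chosen before. Lemma~\ref{lem:link} leaves at least $\beta n-O(1)\ge\beta^2n$ choices. By induction, all entries are at least $\min\{j\beta n,m/2\}$ once $j$ sweeps have been completed. Thus $\ba''$ and $\bb''$ are disjoint and all their entries are at least $m/2$.

\emph{Step 3.} By the second part of Lemma~\ref{lem:link}, one sweep turns $\ba''$ into $\bb''$. Undoing the moves that led from $\bb'$ to $\bb''$, we obtain a sequence of $(2r+1)(k-1)$ moves from $\ba'$ to $\bb'$. Lift each of them as in \eqref{eq:lift}, choosing $z_1,\dots,z_{2r-1}$ in one of at least $(\beta^2n)^{2r-1}$ ways.

Gluing these walks gives a walk $\ba W\bb$ in which $W$ has $\ell=k+2+kr(2r+1)(k-1)$ terms. List the chosen vertices as $u_1,\dots,u_s$ in the order of their choice. There are at least $(\beta^2n)^s$ possible lists. The coordinates were changed in an order fixed in advance, so $W=u_{\pi(1)}\cdots u_{\pi(\ell)}$, where $s$ and $\pi$ depend only on $k$ and $r$.
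\end{proof}

To remove the repetitions, apply Lemma~\ref{lem:box} to $\cS$ with $t=\ell$, and let
\[
W=x_{\pi(1),1}\,x_{\pi(2),2}\cdots x_{\pi(\ell),\ell}.
\]
This is a uniformly random element of $V^\ell$. With probability $\Omega(1)$ we have $X_1\times\dots\times X_s\subseteq\cS$, and it suffices to show that $\ba W\bb$ is then a walk. Consider a window, and let $J\subseteq[\ell]$ be the set of positions of $W$ that it uses. As $\cS\ne\emptyset$ and an edge has $k$ distinct vertices, $\pi$ is injective on $J$. Hence some $u\in X_1\times\dots\times X_s$ has $u_{\pi(j)}=x_{\pi(j),j}$ for all $j\in J$. Since $u\in\cS$, the window is an edge.
\end{proof}

A \emph{$v$-absorber} is a path $Q$ avoiding $v$ such that some path with vertex set $V(Q)\cup\{v\}$ has the same first end and the same last end as $Q$. Put $\lambda=2(\ell+2k-2)$.

\begin{lemma}[Absorbers]\label{lem:absorb}
For every vertex $v$, the number of $v$-absorbers in $V^\lambda$ is $\Omega(n^\lambda)$.
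\end{lemma}

\begin{proof}
Write $\ell+2k-2=kp$, where $p$ is an integer because $\ell\equiv2\pmod k$. There are $\Omega(n^{2k-2})$ pairs of ends $\ba,\bb$ for which $\bb\,v\,\ba$ is a walk: take any end that finishes with $v$, and extend it by Lemma~\ref{lem:expansion}(i), once to the left and $k-1$ times to the right. Connecting $\ba$ to $\bb$ by Lemma~\ref{lem:connect}, we see that
\[
\cS=\{W\in V^{kp}:WvW\text{ is a walk}\}
\]
has density $\Omega(1)$. Lemma~\ref{lem:box} with $t=2$ now gives $\Omega(n^\lambda)$ pairs $(W,W')$ all of whose \emph{mixtures} lie in $\cS$, where a mixture is a sequence agreeing in each position with $W$ or with $W'$. After discarding $O(n^{\lambda-1})$ pairs, we may assume that the $\lambda$ entries of each pair are distinct and differ from $v$.

Cut $W=e_1\cdots e_p$ and $W'=e_1'\cdots e_p'$ into blocks of $k$ terms, and consider the two sequences in \eqref{eq:absorber}. As a set, each window of either sequence is a window of $W''vW''$ for some mixture $W''$. Indeed, a window of $e_ie_i'$ takes one vertex from each position of the $i$th block. A window of $e_i'e_{i+1}$, $W$ or $W'$ uses $k$ consecutive positions. A window through $v$ uses the last $j$ and the first $k-1-j$ positions for some $j$, and these are distinct. Both sequences are therefore paths, and the first is a $v$-absorber.
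\end{proof}

We turn to covering almost all vertices by tiles, starting with a fractional statement.

\begin{lemma}[Space]\label{lem:space}
Fix $0<\eps\le\beta/2$ and an integer $T\ge1$. Let $V_1,\dots,V_N$ be disjoint $T$-sets, called clusters, that cover all but at most $\beta n+T$ vertices of $G$. Let $R$ be the $k$-graph on $[N]$ in which $e$ is an edge if at least $\eps^kT^k/2$ edges of $G$ meet every $V_i$ with $i\in e$. Then $R$ has a fractional matching of size at least $(N-4\eps n/T)/k$.
\end{lemma}

\begin{proof}
Let $w$ be a fractional cover of $R$, and number the clusters so that $w_1\le\dots\le w_N$. For an integer $j$ with $2\eps n/T<j\le(N+1)/2$, put
\[
X=V_1\cup\dots\cup V_j,\qquad Y=V_1\cup\dots\cup V_{N+1-j},\qquad h=jT-2\eps n.
\]
Then $0<h\le m/2$ and $|V\setminus Y|\le jT+\beta n\le h+2\beta n$. At least $2\eps n$ vertices of $X$ have label at least $h$. Any set $A$ of $k-2$ such vertices has $\mu(A)\ge h$, so Lemma~\ref{lem:expansion}(ii) applies to $A$, $X\setminus A$ and $Y$. There are at least $(\eps n)^{k-2}$ ordered choices of $A$, and hence at least $\eps^kn^k$ tuples in $X^{k-1}\times Y$ form edges of $G$.

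At most $k^2Tn^{k-1}$ of these tuples meet some cluster twice, and at most $N^k\eps^kT^k/2\le\eps^kn^k/2$ meet $k$ clusters that form a non-edge of $R$. So some edge of $R$ has $k-1$ vertices in $[j]$ and its remaining vertex in $[N+1-j]$. As $w_j\le w_{N+1-j}$, we obtain
\[
1\le(k-1)w_j+w_{N+1-j}\le\tfrac k2\,(w_j+w_{N+1-j}).
\]
By symmetry, $w_j+w_{N+1-j}\ge2/k$ for all but at most $4\eps n/T$ values of $j\in[N]$. Summing over $j$ shows that $w$ has size at least $(N-4\eps n/T)/k$, and duality completes the proof.
\end{proof}

\begin{lemma}[Tiling]\label{lem:tiling}
Fix $0<\eps\le\beta/2$ and an integer $t\ge1$. Every $U\subseteq V$ with $|U|\ge(1-\beta)n$ contains a $t$-tiling that covers at least $|U|-6\eps n$ vertices.
\end{lemma}

\begin{proof}
Let $\delta$ be the reciprocal of a positive integer with $(k+1)\delta\le\eps^k/2$. We prove the following by induction on $j\ge0$: for every $t$, and all $n$ that are large also in terms of $j$ and $t$, some $t$-tiling in $U$ covers at least
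\begin{equation}\label{eq:cover}
|U|-5\eps n-(1-\delta)^jn
\end{equation}
vertices. The lemma follows on choosing $j$ with $(1-\delta)^j\le\eps$. For $j=0$ the empty tiling will do.

To pass from $j$ to $j+1$, let $t$ be given, and fix a multiple $T$ of $t/\delta$ that is large in terms of $k,t,\eps,\delta$. By induction, some $T$-tiling in $U$ attains \eqref{eq:cover}; we call its tiles \emph{old}. As clusters, take the parts of the old tiles and a maximal family of disjoint $T$-sets in the rest of $U$. Their number $N$ satisfies $|U|-T<NT\le n$. Let $R$ be as in Lemma~\ref{lem:space}, and let $\varphi$ be a largest fractional matching of $R$, chosen with at most $N$ non-zero weights.

For each edge $e$ of $R$, greedily choose $\lfloor\delta\varphi(e)T/t\rfloor$ new $t$-tiles with one part in each cluster of $e$, keeping all new tiles disjoint. No cluster ever loses more than $\delta T$ vertices. So at least $\eps^kT^k/2-k\delta T^k\ge\delta T^k$ edges across the clusters of $e$ avoid the new tiles chosen so far, and \eqref{eq:erdos} always supplies the next one. The number of vertices in new tiles is at least
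\[
k\delta T\sum_e\varphi(e)-ktN\ \ge\ \delta(NT-4\eps n)-\frac{ktn}T\ \ge\ \delta(|U|-5\eps n).
\]
Each part of an old tile retains at least $(1-\delta)T$ vertices, and $(1-\delta)T$ is a multiple of $t$. Hence a $(1-\delta)$-fraction of every old tile can be cut into $t$-tiles that avoid the new ones. Altogether we cover at least
\[
\delta(|U|-5\eps n)+(1-\delta)\bigl(|U|-5\eps n-(1-\delta)^jn\bigr)=|U|-5\eps n-(1-\delta)^{j+1}n
\]
vertices.
\end{proof}

It remains to assemble the cycle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a constant $0<c<1$ such that the counts in Lemmas~\ref{lem:connect} and~\ref{lem:absorb} are at least $cn^\ell$ and $cn^\lambda$. Put
\[
\gamma=\min\Bigl\{\beta,\frac c{4\lambda}\Bigr\}\qquad\text{and}\qquad\eta=\frac{c\gamma}{10\lambda}.
\]
A set $B$ of at most $2\gamma n$ vertices meets at most a $(c/2)$-fraction of the sequences in $V^\ell$, and likewise in $V^\lambda$. Also, only $O(n^{\ell-1})$ sequences in $V^\ell$ repeat a vertex. For each such $B$, therefore:
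\begin{enumerate}[label=\textup{(\alph*)}]
\item any two ends $\ba,\bb$ have a \emph{connector} avoiding $B$, that is, a sequence $W$ of $\ell$ distinct vertices outside $B$ for which $\ba W\bb$ is a walk;
\item for every vertex $v$, at least $cn^\lambda/2$ of the $v$-absorbers in $V^\lambda$ avoid $B$.
\end{enumerate}

\emph{Step 1: an absorbing path.}
Let $q=\lfloor\gamma n/(2\lambda)\rfloor$. Choose $Q_1,\dots,Q_q\in V^\lambda$ in turn, each uniformly among the sequences that share no vertex with the earlier ones. By (b), each $Q_i$ is a $v$-absorber with probability at least $c/2$, whatever the earlier choices were. The number of $v$-absorbers chosen thus dominates a binomial variable with parameters $q$ and $c/2$. It is below $\eta n\le cq/4$ with probability at most $\exp(-c^2q/8)<1/n$. Fix an outcome with at least $\eta n$ $v$-absorbers for every $v$.

Discard those $Q_i$ that are not paths. Join the others one after another by (a), each time avoiding all remaining $Q_i$ and all earlier connectors. This gives a path $P$ on at most $q(\lambda+\ell)\le\gamma n$ vertices.

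\emph{Step 2: an almost spanning cycle.}
Apply Lemma~\ref{lem:tiling} with $U=V\setminus V(P)$, $\eps=\eta/12$ and $t=\lceil4\ell/\eta\rceil$. We obtain disjoint $t$-tiles $K_1,\dots,K_p$ that cover all but at most $\eta n/2$ vertices of $U$. As $p\le n/(kt)$,
\begin{equation}\label{eq:few}
(2k+\ell)(p+1)\le k\ell(p+1)\le\eta n/2.
\end{equation}
In each $K_i$, order the parts and pick two disjoint edges $f_i,g_i$, written in this order. Using (a), connect the last end of $P$ to the first end of $f_1$, and likewise $g_i$ to $f_{i+1}$ for $i<p$ and $g_p$ to $P$. Each connector is chosen to avoid $P$, all the $f_i$ and $g_i$, and all earlier connectors. By \eqref{eq:few}, these make up at most $2\gamma n$ vertices.

Suppose that the connectors use $d_i$ vertices of $K_i$. Outside $f_i$, $g_i$ and the connectors, $K_i$ still has $\max\{t-2-d_i,0\}$ disjoint edges. Write them between $f_i$ and $g_i$, each in the order of the parts. This gives a path that misses at most $kd_i$ vertices of $K_i$. These paths, the connectors and $P$ form a cycle $C$. Since $\sum_id_i\le\ell(p+1)$, it follows from \eqref{eq:few} that $C$ misses at most $\eta n/2+k\ell(p+1)\le\eta n$ vertices.

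\emph{Step 3: absorption.}
Greedily assign to each vertex $v$ outside $C$ its own $v$-absorber among the $Q_i$. These are disjoint subpaths of $C$. Replace each of them by a path with the same ends that also contains its assigned vertex. The result is a Hamiltonian cycle.
\end{proof}

\section{Further discussion}\label{sec:final}

\subsection{Comparison with the original proof}
The proof in \cite{Zhang} has three layers. It verifies four axioms (connectivity, consistency, space and aperiodicity) for a family of $k$-graphs of constant order, with the help of Theorem~\ref{thm:classic}. It then shows that almost all induced subgraphs of $G$ of that order belong to the family. Finally, it invokes \cite[Theorem~3.5]{LSM}, whose proof by blow-up covers and allocation takes up most of that paper.

Here the last two layers are absent, as is Theorem~\ref{thm:classic}. Consistency does not arise because we work in $G$ itself. Aperiodicity needs no separate argument because Lemma~\ref{lem:connect} connects \emph{ordered} ends using one fixed length. Space is needed only approximately, so one summation replaces the case analysis for a perfect fractional matching. The embedding that \cite{Zhang} delegates to the framework theorem is carried out by Lemma~\ref{lem:box}, the absorber \eqref{eq:absorber}, Lemma~\ref{lem:tiling} and the three final steps. The framework theorem does give more, namely spanning blow-ups of cycles with slowly growing clusters, and we do not recover these.

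\subsection{The role of the hypothesis}
Conditions \eqref{c1} and \eqref{c2} enter only through Lemma~\ref{lem:expansion}. We have therefore shown that, for large $n$, every $k$-graph on $[n]$ with the two properties in that lemma has a Hamiltonian cycle. The linear slack $\alpha n$ is used throughout, so the argument does not address the exact version of Theorem~\ref{thm:main} conjectured in \cite{Zhang}.

\end{document}
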